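\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{note}[thm]{Note}
\numberwithin{equation}{section}

\subjclass[2020]{05A15}

\begin{document}
\title[Consistent Triples]{A Short Proof of Two Conjectures on Arithmetic Progressions of Length Three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two triples $i<j<k$ and $i'<j'<k'$ in $\{1,\dots,n\}$ are consistent if some integer sequence $x_1<\cdots<x_n$ turns both of them into arithmetic progressions. Liu and Stanley counted the families of pairwise consistent triples, and also the largest such families, as conjectured by Elkies. We give a short, self-contained proof of both formulas.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

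The problem treated here arose in Noam Elkies' solution of a two-coloring puzzle of Ron Graham; its history is told in \cite{LS}. By a \emph{triple} we mean $(i,j,k)$ with $1\le i<j<k\le n$. Triples $(i,j,k)$ and $(i',j',k')$ are \emph{consistent} if
\[ x_i+x_k=2x_j \quad\text{and}\quad x_{i'}+x_{k'}=2x_{j'} \]
for some integers $x_1<\cdots<x_n$. A set of pairwise consistent triples is \emph{valid}. Write $f(n)$ for the number of valid sets, $\sigma(n)$ for their largest size, and $g(n)$ for the number that attain this size. When $n=4$, for example, there are four triples, and the consistent pairs are
\[ \{123,134\},\quad \{123,234\},\quad \{124,234\}. \]
Thus $f(4)=1+4+3=8$, $\sigma(4)=2$ and $g(4)=3$. In general,
\begin{align}
 f(n)&=2^{\binom{n-1}{2}}, \label{eq:f}\\
 \sigma(2m)&=m(m-1), & \sigma(2m+1)&=m^2, \label{eq:sigma}\\
 g(2m)&=2^{(m-1)(m-2)}(2^m-1), & g(2m+1)&=2^{m(m-1)}. \label{eq:g}
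\end{align}
Elkies proved \eqref{eq:sigma} and conjectured the other two formulas, which were established by Liu and Stanley \cite{LS}. We prove \eqref{eq:f} in Section~\ref{sec:all}, and \eqref{eq:sigma} and \eqref{eq:g} in Section~\ref{sec:max}. Section~\ref{sec:K} recovers the refinement of \eqref{eq:g} by rank that is also given in \cite{LS}.

As reported in \cite{LS}, David desJardins found a criterion for consistency, and Jim Propp used it to identify valid sets with the antichains of a poset $P_n$. Liu and Stanley show, by comparing join-irreducibles, that the order ideals of $P_n$ form a lattice isomorphic to a lattice of staircase tableaux. A Schur function identity then gives \eqref{eq:f}. Their proof of \eqref{eq:g}, the only one we know of, takes three further sections. They characterize the extremal tableaux, cut them into two sides of different shapes, construct a separate isomorphism for each side, and determine how the join-irreducibles of the two sides compare.

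The bound on $\sigma(n)$ and the idea of cutting in two are taken from \cite{LS}. Our simplification comes from cutting the antichain itself rather than a tableau. The two pieces are then mirror images, so only one needs to be studied. The substitution $k\mapsto k-(j-i)$ turns that piece into an order ideal of $P_{\lfloor n/2\rfloor+1}$, and a look at the sum $i+k$ shows which pieces fit together. No tableaux, symmetric functions or join-irreducibles are needed.

The ingredients of our proof of \eqref{eq:f} are known. The poset $P_n$ is one of the tetrahedral posets of Striker \cite{St}, who encoded their order ideals by triangular arrays and obtained the product in Theorem~\ref{thm:f}. We read a Gelfand--Tsetlin pattern directly from an order ideal and count the patterns by a classical determinant argument. We also supply a proof of desJardins' criterion, which is stated without proof in \cite{LS}.

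\section{The number of all valid sets}\label{sec:all}

Let $P_n$ be the set of triples, ordered by
\[ (i,j,k)\le(i',j',k') \quad\text{if}\quad i\le i',\ j\ge j',\ k\le k'. \]
Up to relabeling, this is Propp's poset. The reflection
\[ \rho(i,j,k)=(n+1-k,\ n+1-j,\ n+1-i) \]
reverses the order. It also preserves consistency, as one sees by replacing $x_s$ with $-x_{n+1-s}$.

\begin{lem}[desJardins]\label{lem:cons}
Two distinct triples are consistent if and only if they are incomparable in $P_n$.
\end{lem}

\begin{proof}
For fixed $x_1<\cdots<x_n$, the function $x_i-2x_j+x_k$ is strictly increasing on $P_n$. Hence it cannot vanish at two distinct comparable triples.

Now let $(i,j,k)$ and $(i',j',k')$ be incomparable, so that two of the numbers $i-i'$, $j'-j$, $k-k'$ have opposite signs. Applying $\rho$ if necessary, we may assume that $k-k'$ is one of the two. Exchanging the triples if necessary, we then have $k>k'$, and either $i<i'$ or $j>j'$.

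It is enough to give increasing rational values to the indices that occur, since we can then fill in the others and clear denominators. Set $(x_{i'},x_{j'},x_{k'})=(-1,0,1)$. We can choose $x_i$ and $x_j$, respecting the order of the indices, so that $2x_j-x_i>1$:
\begin{itemize}
\item if $j\ge k'$, any choice works;
\item if $j'<j<k'$, take $x_j=3/4$ and $x_i<1/2$;
\item if $j\le j'$, then $i<i'$, and we take $x_i$ sufficiently negative.
\end{itemize}
Finally set $x_k=2x_j-x_i$, which exceeds both $x_j$ and $x_{k'}$.
\end{proof}

So the valid sets are the antichains of $P_n$. Taking maximal elements is a bijection from order ideals to antichains, so $f(n)$ is the size of the lattice $L_n$ of order ideals of $P_n$. Put $F_n(q)=\sum_{I\in L_n}q^{\#I}$.

\begin{thm}\label{thm:f}
For $n\ge1$ we have
\[ F_n(q)=\prod_{i=1}^{n-2}(1+q^i)^{n-1-i}. \]
In particular, $f(n)=2^{\binom{n-1}{2}}$.
\end{thm}

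For strictly increasing integer sequences $y=(y_1,\dots,y_r)$ and $z=(z_1,\dots,z_{r-1})$, write $z\prec y$ if $y_a\le z_a<y_{a+1}$ for all $a$. A \emph{pattern} is a triangular array with rows of lengths $r,r-1,\dots,1$, in which $z\prec y$ whenever row $z$ lies directly below row $y$. Its \emph{weight} is the sum of the entries below the top row. Let $N(y)$ be the sum of $q^{\mathrm{weight}}$ over the patterns with top row $y$.

The next lemma is a classical case of Weyl's formula. For $q=1$, see \cite[Prop.~2.1]{CLP}, or \cite{NY} for a proof by domino shuffling.

\begin{lem}\label{lem:pat}
Up to a factor that is a power of $q$,
\[ N(2,4,\dots,2r)=\prod_{1\le a<b\le r}(1+q^{b-a}). \]
\end{lem}

\begin{proof}
Consider the Vandermonde determinant
\[ \Delta(y)=\det\bigl(q^{(b-1)y_a}\bigr)_{a,b=1}^{r}=\prod_{a<b}(q^{y_b}-q^{y_a}). \]
Subtract each row from the next, expand along the first column, and use $q^{by_{a+1}}-q^{by_a}=(q^b-1)\sum_{y_a\le s<y_{a+1}}q^{bs}$. Multilinearity gives
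\[ \Delta(y)=\det\bigl(q^{by_{a+1}}-q^{by_a}\bigr)_{a,b=1}^{r-1}
 =\prod_{b=1}^{r-1}(q^b-1)\cdot\sum_{z\prec y}q^{z_1+\cdots+z_{r-1}}\Delta(z). \]
Apart from the factor $\prod(q^b-1)$, this is the recurrence for $N(y)$. By induction, $\Delta(y)/N(y)$ depends only on $r$ and $q$. Therefore
\[ \frac{N(2,4,\dots,2r)}{N(1,2,\dots,r)}=\prod_{a<b}\frac{q^{2b}-q^{2a}}{q^b-q^a}=\prod_{a<b}(q^a+q^b). \]
Only one pattern has top row $(1,2,\dots,r)$, so the denominator on the left is a power of $q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:f}]
Assume $n\ge2$. The triples with given $i$ and $k$ form a chain, which descends as $j$ grows. Hence every order ideal can be written as
\[ I=\{(i,j,k): v_{ik}<j<k\} \]
for unique integers $v_{ik}$ with $i\le v_{ik}<k$, where $1\le i<k\le n$.

A set of this form is an order ideal exactly when $v_{ik}$ is weakly increasing in both indices. Sufficiency is immediate. For necessity, suppose that $i'\le i$, $k'\le k$ and $v_{i'k'}>v_{ik}$. Then $j=v_{i'k'}$ satisfies $i<j<k'$, and $I$ contains $(i,j,k)$ but not the smaller triple $(i',j,k')$.

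Thus order ideals correspond to integer arrays with
\[ v_{i,i+1}=i,\qquad v_{i,k-1}\le v_{ik}\le v_{i+1,k}\quad(k-i\ge2), \]
as these conditions already imply $i\le v_{ik}<k$. Writing $v_{ik}+i$ in position $i$ of row $k-i$, we obtain precisely the patterns with top row $(2,4,\dots,2n-2)$. Moreover $\#I=\sum(k-1-v_{ik})$ is a constant minus the weight. By Lemma~\ref{lem:pat} with $q^{-1}$ in place of $q$, the polynomial $F_n(q)$ is a power of $q$ times $\prod_{1\le a<b\le n-1}(1+q^{b-a})$. That power is $1$ because $F_n(0)=1$.
\end{proof}

\begin{note}
The array $(v_{ik}-1)$ is an ordinary Gelfand--Tsetlin pattern. The standard bijection \cite[\S7.10]{EC2} converts it into a semistandard tableau of shape $(n-2,\dots,1)$ with entries at most $n-1$. Enlarging $I$ amounts to lowering the pattern, hence to raising the tableau. This is an isomorphism of $L_n$ with the lattice $M_n$ of \cite{LS}.
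\end{note}

\section{Valid sets of largest size}\label{sec:max}

Formulas \eqref{eq:sigma} and \eqref{eq:g} are trivial for $n\le3$, so let $m=\lfloor n/2\rfloor\ge2$. We partition $P_n$ into the following chains:
\begin{itemize}
\item the \emph{left} chains $\{(i,j,k): j<k\le n\}$, for $1\le i<j\le m$;
\item the \emph{right} chains, which are their images under $\rho$;
\item if $n$ is odd, the \emph{middle} chains $\{(i,m+1,k): m+1<k\le n\}$, for $1\le i\le m$.
\end{itemize}
There are $m(m-1)$ chains if $n=2m$, and $m^2$ if $n=2m+1$. Call an antichain \emph{full} if it meets every one of them. We shall count the full antichains. Since the count is positive, they are exactly the antichains of largest size, and \eqref{eq:sigma} follows.

\begin{defn}
A \emph{half} is an antichain of $P_{2m}$ of the form
\[ H=\{(i,j,k_{ij}): 1\le i<j\le m\}. \]
It is \emph{wide} if it contains $(1,m,2m)$.
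\end{defn}

\begin{lem}\label{lem:half}
\leavevmode
\begin{enumerate}
\item[(a)] There is a bijection from halves to order ideals of $P_{m+1}$, under which the halves that are not wide correspond to the order ideals of $P_m$.
\item[(b)] Every triple $(i,j,k)$ in a half satisfies $i+k\le 2m+1$, and equality can occur only if the half is wide.
\end{enumerate}
\end{lem}

\begin{proof}
Put $u_{ij}=k_{ij}-(j-i)$. The antichain condition says that $k_{ij}$ increases strictly whenever the interval $[i,j]$ is enlarged. Enlarging by one element at a time, we see that this is equivalent to
\begin{equation}\label{eq:mono}
 u_{ij}\le u_{i'j'}\quad\text{whenever}\quad [i,j]\subseteq[i',j'].
\end{equation}
Given \eqref{eq:mono}, the requirements $j<k_{ij}\le2m$ reduce to $k_{j-1,j}>j$ and $k_{1m}\le2m$. These read $u_{j-1,j}\ge j$ and $u_{1m}\le m+1$, and so are equivalent to
\begin{equation}\label{eq:bounds}
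 j\le u_{ij}\le m+1\quad\text{for all } 1\le i<j\le m.
\end{equation}

On the other hand, every order ideal of $P_{m+1}$ can be written as
\[ I=\{(i,j,k): j<k\le u_{ij}\} \]
for a unique array satisfying \eqref{eq:bounds}. Such a set is clearly an order ideal if \eqref{eq:mono} holds. If instead $[i,j]\subseteq[i',j']$ and $u_{ij}>u_{i'j'}$, then $I$ contains $(i,j,u_{ij})$ but not the smaller triple $(i',j',u_{ij})$. So halves and order ideals are described by the same arrays.

The largest entry of the array is $u_{1m}$. It equals $m+1$ if $H$ is wide and $m$ otherwise. Thus $I\subseteq P_m$ exactly when $H$ is not wide, which proves (a). Part (b) follows from $i+k_{ij}=j+u_{ij}\le m+u_{1m}$.
\end{proof}

\begin{thm}\label{thm:g}
The full antichains of $P_n$ correspond bijectively to ordered pairs of halves. All pairs occur if $n$ is odd. If $n$ is even, the pairs that occur are those in which at most one half is wide. Consequently
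\begin{align*}
 g(2m+1)&=f(m+1)^2=2^{m(m-1)},\\
 g(2m)&=f(m+1)^2-\bigl(f(m+1)-f(m)\bigr)^2=2^{(m-1)(m-2)}(2^m-1).
\end{align*}
\end{thm}

\begin{proof}
The definition of the order shows that
\begin{equation}\label{eq:sum}
 \text{if $(i,j,k)$, $(i',j',k')$ are comparable and $j<j'$, then $i+k\ge i'+k'$.}
\end{equation}
Note also that $\rho$ changes the sum $i+k$ into $2n+2-(i+k)$.

Let $n=2m+1$. The middle triples $(i,m+1,k_i)$ of a full antichain satisfy $n\ge k_1>\cdots>k_m\ge m+2$. They therefore form the antichain
\[ C=\{(i,\,m+1,\,n+1-i): 1\le i\le m\}. \]
A left triple with $k=n$ would lie above $(1,m+1,n)\in C$. So the left triples form a half $H$, and by symmetry the right triples form $\rho(H')$ for a half $H'$. Conversely, let $H$ and $H'$ be any halves. By Lemma~\ref{lem:half}(b), the sum $i+k$ is at most $n$ on $H$, equal to $n+1$ on $C$, and at least $n+2$ on $\rho(H')$. Hence $H\cup C\cup\rho(H')$ is an antichain by \eqref{eq:sum}.

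Let $n=2m$. A full antichain is a union $H\cup\rho(H')$, where $H$ and $H'$ are halves. For any two halves, the sum $i+k$ is at most $n+1$ on $H$ and at least $n+1$ on $\rho(H')$. By \eqref{eq:sum}, a comparable pair in the union must attain both bounds, and then both halves are wide. Conversely, if both are wide, the union contains the comparable triples $(1,m,n)$ and $(1,m+1,n)$.

By Lemma~\ref{lem:half}(a) there are $f(m+1)$ halves, of which $f(m+1)-f(m)$ are wide. The formulas now follow from Theorem~\ref{thm:f}, which gives $f(m+1)=2^{m-1}f(m)$ and $f(m)^2=2^{(m-1)(m-2)}$.
\end{proof}

\begin{ex}
Let $m=3$. The halves that are not wide are $\{123,234,135\}$ and $\{124,234,135\}$. The wide halves are the six sets $\{12a,23b,136\}$ with $a\in\{3,4,5\}$ and $b\in\{4,5\}$. Thus $g(7)=8^2=64$ and $g(6)=8^2-6^2=28$.
\end{ex}

\section{The rank-generating function of $K_n$}\label{sec:K}

The proofs of \eqref{eq:f}--\eqref{eq:g} are now complete. As in \cite{LS}, let $K_n$ be the subposet of $L_n$ consisting of the order ideals generated by antichains of largest size, and let $F(K_n,q)$ be its rank-generating function. The same bijection yields the finer results of \cite[\S5]{LS}.

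\begin{thm}
Let $m\ge2$. Then $K_{2m+1}\cong L_{m+1}\times L_{m+1}$, so that $F(K_{2m+1},q)=F_{m+1}(q)^2$. Moreover,
\[ F(K_{2m},q)=F_m(q)^2\left(\Bigl(1+q^{\binom m2}\Bigr)\prod_{i=1}^{m-1}(1+q^i)-q^{\binom m2}\right). \]
\end{thm}

\begin{proof}
Let $A$ and $B$ be full antichains. The ideal of $A$ lies in that of $B$ if and only if, on each of our chains, the element $a\in A$ is at most the element $b\in B$. Indeed, if the ideals are so nested and $b<a$, then $b<a\le b'$ for some $b'\in B$, which is impossible. The converse is clear.

Replace the halves $H,H'$ of Theorem~\ref{thm:g} by their order ideals $I,J\in L_{m+1}$. Since $\rho$ reverses the order, $K_n$ becomes a set of pairs with
\[ (I,J)\le(I',J')\quad\Longleftrightarrow\quad I\subseteq I'\text{ and }J\supseteq J'. \]
Every $L_r$ is self-dual, by reflecting an ideal and taking its complement in $P_r$. This settles the odd case, where all pairs occur.

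For $n=2m$, the pairs that occur are those with $I\subseteq P_m$ or $J\subseteq P_m$. The least one is $(\emptyset,P_{m+1})$. We can climb from any such pair to any larger one a single triple at a time, by first shrinking $J$ and then enlarging $I$. Hence $(I,J)$ has rank $\#I+\binom{m+1}{3}-\#J$. Self-duality gives $\sum_{J\in L_r}q^{\binom r3-\#J}=F_r(q)$. Summing first over the pairs with $I\subseteq P_m$ and then over the others, we get
\[ F(K_{2m},q)=F_m(q)F_{m+1}(q)+\bigl(F_{m+1}(q)-F_m(q)\bigr)\,q^{\binom m2}F_m(q). \]
It remains to substitute $F_{m+1}(q)=F_m(q)\prod_{i=1}^{m-1}(1+q^i)$ from Theorem~\ref{thm:f}.
\end{proof}

\end{document}
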